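# A Kac theorem for Grassmannian cluster categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for all $k$ and $n$, the classes of the indecomposable modules in the Grassmannian cluster category $\mathrm{CM}(B_{k,n})$ are exactly the roots of $J_{k,n}$ of positive degree. A real root of degree $d$ is the class of exactly $d$ indecomposables, whose profiles are the cyclic permutations of one canonical profile. An imaginary root is the class of infinitely many.

## 1. Introduction

Fix $1\le k<n$. Let $B=B_{k,n}$ be the completed path algebra of the doubled $n$-cycle, with arrows $x_i:i-1\to i$ and $y_i:i\to i-1$, modulo $xy=yx$ and $x^k=y^{n-k}$. Its centre is $O=\mathbb C[[t]]$, where $t=xy$. Jensen, King and Su [JKS] showed that the category $\mathrm{CM}(B)$ of finitely generated $O$-free modules categorifies the cluster algebra $\mathbb C[\mathrm{Gr}(k,n)]$. Its rank one modules $L_I$ are indexed by the $k$-subsets $I\subset\{1,\dots,n\}$.

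The root lattice of the tree $J_{k,n}$ is $Q=\{\alpha=(a_1,\dots,a_n)\in\mathbb Z^n: k\mid\sum a_i\}$. It carries the degree and forms
$$d(\alpha)=\tfrac1k\sum a_i,\qquad(\alpha,\alpha')=\sum a_ia_i'+(2-k)d(\alpha)d(\alpha'),\qquad q(\alpha)=(\alpha,\alpha).$$
The simple roots are $\alpha_i=e_{i+1}-e_i$ and $\beta=e_1+\dots+e_k$, and $q$ is even. A module filtered by $L_{I_1},\dots,L_{I_d}$ has *class* $\sum_s\sum_{i\in I_s}e_i$, of degree $d$.

### Previous results

* In finite type, [JKS, §2] observed by calculation that the classes of indecomposables are the roots of positive degree, and that a root of degree $d$ occurs $d$ times.
* Baur, Bogdanic and Garcia Elsener [BBG, Theorem 2] treated $(k,n)=(3,9)$ and $(4,8)$. They showed that each real root of degree 2 is the class of two rigid indecomposables, with profiles $I|J$ and $J|I$. This is now known for all $(k,n)$; see [BBGL], [BBL] and Le–Yıldırım [LY].
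* Baur, Bogdanic, Garcia Elsener and Li [BBGL] proved that the class of an indecomposable is a root in rank 2, and in rank 3 when $k=3$. They conjectured that the profile of a rigid indecomposable whose class is a real root is a cyclic permutation of a canonical profile. They proved this in rank 3 for $k=3$.
* Baur, Fu and Li [BFL] computed rigid indecomposables of rank at most 4 in the two tame cases.

To my knowledge these are the best previous results. Whether every indecomposable gives a root is stated as an open question in [BBGL], and as a conjecture of Jensen, King and Su in [BLS].

### New results

Suppose $\alpha$ has degree $d\geq 1$ and $0\le a_i\le d$. Let $i_1\le\dots\le i_{kd}$ be the list containing $a_i$ copies of each $i$. For $c\in\mathbb Z/d$ put
$$J_c=\{i_j: j\equiv -c \pmod d\}.$$
Then $J_0|J_1|\cdots|J_{d-1}$ is the canonical profile of class $\alpha$ in the sense of [BBGL].

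**Theorem.** *Let $1\le k<n$, and let $\alpha\in Q$ have degree $d\ge1$.*

1. *$\mathrm{CM}(B_{k,n})$ has an indecomposable module of class $\alpha$ if and only if $\alpha$ is a root.*
2. *If $\alpha$ is a real root, there are exactly $d$ such modules $M_c$, $c\in\mathbb Z/d$, up to isomorphism. The profile of $M_c$ is $J_c|J_{c+1}|\cdots|J_{c+d-1}$.*
3. *If $\alpha$ is an imaginary root, there are infinitely many.*
4. *Each $M_c$ is given by a family of subspaces of $\mathbb C^d$, as in (7.2). If the matrices preserving these subspaces form an algebra of dimension $e$, then $\dim\mathrm{Ext}^1_B(M_c,M_c)=2(e-1)$. The $M_c$ are rigid for $d\le 2$, but not always for $d=3$.*

Theorem 2 of [BBG] is the case $d=2$, $(k,n)\in\{(3,9),(4,8)\}$ of parts 2 and 4. Parts 1 and 2 prove both conjectures above, with no rigidity hypothesis.

**Corollary.** *The torus weight of every cluster variable of $\mathbb C[\mathrm{Gr}(k,n)]$ is a root of $J_{k,n}$. A real root of degree $d$ is the weight of at most $d$ cluster variables.*

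Indeed, cluster variables correspond bijectively to reachable rigid indecomposables [JKS, §9]. Weight and class agree on Plücker coordinates and change in the same way under mutation.

### Method and credits

We first degenerate an indecomposable module to a graded indecomposable one, adapting lattice arguments of Langton [La] and Ribet [Ri]. We then deform a graded module to a linear difference equation, using Crawley-Boevey's trace argument [CB]. An analogue of Katz's index of rigidity [Kz] gives $q\le2$ and uniqueness. The Weyl group acts on the spectral curves of these equations (cf. [BNR]). Weyl group symmetries of difference equations, and their link with star-shaped diagrams, are known in other settings; see [AB], [Ra]. We prove the versions of these ideas that we need.

Besides standard algebra and algebraic geometry, we use two results of Kac.

**(K1)** [K2, §§5.2–5.5] Real roots have $q=2$ and imaginary roots have $q\le0$. The positive imaginary roots are the Weyl conjugates of the nonzero elements of $Q$ that have nonnegative coefficients, connected support, and nonpositive product with every simple root. In particular, an element of $Q$ that is a positive rational multiple of an imaginary root is an imaginary root.

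**(K2)** [K1] For any orientation of $J_{k,n}$, every positive root is the dimension vector of an indecomposable quiver representation.

If $\alpha=d\beta+\sum m_i\alpha_i$, then
$$m_i=\sum_{j\le i}(d-a_j)\ \ (i\le k),\qquad m_i=\sum_{j>i}a_j\ \ (i\ge k),\qquad(\alpha,\beta)=2d-m_k. \tag{1.1}$$
We also have
$$\sum_i a_i(d-a_i)=2d^2-q(\alpha).\tag{1.2}$$
We write $\hom$ for $\dim\mathrm{Hom}$.

## 2. Lattices and configurations

Put $K=\mathbb C((t))$. For $M\in\mathrm{CM}(B)$, let $\Lambda_0$ be its component at vertex $0$, and let $\Lambda_i\subset\Lambda_0$ be the image of $y_1\cdots y_i$. Since $t$ acts injectively, the relation $x^k=y^{n-k}$ is equivalent to $y^n=t^k$. So $\mathrm{CM}(B)$ is equivalent to the category of finite-dimensional $K$-spaces $W$ with $O$-lattices satisfying
$$t\Lambda_{i-1}\subset\Lambda_i\subset\Lambda_{i-1}\quad(1\le i\le n),\qquad\Lambda_n=t^k\Lambda_0.\tag{2.1}$$
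In this description $y_i$ is the inclusion, $x_i$ is multiplication by $t$, and $\Lambda_n$ is identified with $\Lambda_0$ by $t^{-k}$. The class is given by $a_i=\dim\Lambda_{i-1}/\Lambda_i$, since both sides are additive and agree on the $L_I$.

Consider finite-dimensional vector spaces with an indexed family of subspaces. Morphisms are linear maps respecting the subspaces. A sequence is *exact* if it is exact on the ambient spaces and on each subspace. Hom is left exact in each variable. So an exact sequence $0\to F_1\to F'\to F_2\to0$ gives, for $F''=F_1\oplus F_2$ and any $T$,
$$\hom(T,F')\le\hom(T,F''),\qquad\hom(F',T)\le\hom(F'',T).\tag{2.2}$$
If the sequence does not split, the first inequality is strict for $T=F_2$. Hence
$$\hom(F',F')<\hom(F'',F'').\tag{2.3}$$

A *configuration* $F$ is a $d$-dimensional complex space $V$ with finite increasing filtrations $(F^i_p)_{p\in\mathbb Z}$ from $0$ to $V$, for $0\le i\le n$, such that
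$$F^{i-1}_{p-1}\subset F^i_p\subset F^{i-1}_p,\qquad F^n_p=F^0_{p-k}.$$
These are the subspace configurations of [JKS, §6]. Put
$$R_i=\bigoplus_pF^i_p\,t^p\subset V[t^{\pm1}].$$
The $t$-adic completions of the $R_i$ satisfy (2.1) and define a module $\widehat F$.

Let $h^i_1\le\dots\le h^i_d$ be the *weights* of $F^i$, where $p$ occurs $\dim F^i_p/F^i_{p-1}$ times. Put $c_i=\sum_sh^i_s$. The *class* of $F$ is that of $\widehat F$, so $a_i=c_i-c_{i-1}$. The *level* of $F$ is $c=c_0$. The shift $F(j)$, defined by $F(j)^i_p=F^i_{p+j}$, has level $c-jd$ and defines an isomorphic module.

The *profile* is $I_1|\cdots|I_d$, where $I_s=\{i:h^i_s>h^{i-1}_s\}$. As in [JKS, §6], a generic flag in $V$ filters $\widehat F$ with factors $L_{I_s}$, with $L_{I_d}$ as a submodule.

**Lemma 2.1.** *Let $F$ be an indecomposable configuration. Then $\widehat F$ is indecomposable. If $\widehat F\cong\widehat{F'}$, then $F$ is isomorphic to a shift of $F'$.*

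*Proof.* Morphisms $\widehat F\to\widehat{F'}$ are Laurent series $\sum\varphi_jt^j$ with $\varphi_j\in\mathrm{Hom}(F,F'(j))$. The algebra $\mathrm{End}\,F$ is local. Let $\chi:\mathrm{End}\,F\to\mathbb C$ be its residue map.

Let $\varepsilon=\sum\varepsilon_jt^j$ be an idempotent of $\widehat F$. Then $\varepsilon_0=\varepsilon_0^2+\sum_{j\ne0}\varepsilon_j\varepsilon_{-j}$. Each term of the last sum is a singular endomorphism of $F$, because $\varepsilon_j$ is nilpotent for $j<0$. So $\chi(\varepsilon_0)\in\{0,1\}$. The rank of $\varepsilon$ is $\operatorname{tr}\varepsilon=\operatorname{tr}\varepsilon_0=d\chi(\varepsilon_0)$, so $\varepsilon$ is $0$ or $1$.

If $\varphi:\widehat F\to\widehat{F'}$ has inverse $\psi$, then $\sum\psi_{-j}\varphi_j=1$, so some term is invertible in $\mathrm{End}\,F$. Thus $F$ is a summand of $F'(j)$, which has the same dimension. ∎

## 3. Indecomposable reductions

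Let $U=(W;(U_i))$ be a finite-dimensional $K$-space with a family of $O$-submodules. For a lattice $\Lambda\subset W$, let $\mathrm{red}_\Lambda U$ be the space $\Lambda/t\Lambda$ with the subspaces
$$F^i_p=\text{image of }t^{-p}U_i\cap\Lambda .$$
Say that $F'$ *improves* $F$ if $F=F_1\oplus F_2$ and there is a nonsplit exact sequence $0\to F_1(j)\to F'\to F_2\to0$ for some $j$.

**Lemma 3.1.** *If $U$ is indecomposable and $\mathrm{red}_\Lambda U$ is decomposable, then some $\mathrm{red}_{\Lambda'}U$ improves $\mathrm{red}_\Lambda U$.*

*Proof.* Suppose not. Write $\mathrm{red}_\Lambda U=F_1\oplus F_2$, with nonzero underlying spaces $V_1,V_2$. Lift these to a decomposition $\Lambda=N_1\oplus N_2$, and put $\Lambda^{(1)}=tN_1\oplus N_2$.

An element of $\Lambda$ lies in $\Lambda^{(1)}$ exactly when its image lies in $V_2$. Also $t^{-p}U_i\cap t\Lambda=t(t^{-p-1}U_i\cap\Lambda)$. So the inclusions $t\Lambda\subset\Lambda^{(1)}\subset\Lambda$ induce an exact sequence
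$$0\to F_1(1)\to\mathrm{red}_{\Lambda^{(1)}}U\to F_2\to0.$$
By assumption it splits. Replace $N_2$ by the graph of a map $N_2\to tN_1$, so that $\Lambda^{(1)}=tN_1\oplus N_2$ induces a splitting.

Now repeat. At step $m$ we have $\Lambda^{(m)}=t^mN_1\oplus N_2$. Its reduction is an extension of $F_2$ by $F_1(m)$, so it splits, and we correct $N_2$ by a map to $t^mN_1$. The corrections converge to a summand $N_2^\infty$ of $\Lambda$ that lifts $V_2$, and $\Lambda^{(m)}=N_2^\infty+t^m\Lambda$.

Let $X=t^{-p}U_i\cap\Lambda$. By exactness, each vector of $(F_2)^i_p$ lifts to $X\cap\Lambda^{(m)}$ for every $m$. The Artin–Rees lemma, applied in $\Lambda/N_2^\infty$, gives
$$X\cap\Lambda^{(m)}\subset(X\cap N_2^\infty)+tX$$
for large $m$. So each vector of $(F_2)^i_p$ lifts to $X\cap N_2^\infty$.

Interchanging $F_1$ and $F_2$ gives a summand $N_1^\infty$ with the analogous property. Put $W_j=KN_j^\infty$, so that $W=W_1\oplus W_2$. For $X_p=U_i\cap t^p\Lambda$ we have shown that
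$$X_p=(X_p\cap W_1)+(X_p\cap W_2)+X_{p+1}.$$
By iteration, $X_{p+1}$ may be replaced by $X_{p+m}$, which lies in $tX_p$ for large $m$. By Nakayama's lemma it may be omitted. Taking the union over $p$ gives $U_i=(U_i\cap W_1)\oplus(U_i\cap W_2)$ for all $i$, a contradiction. ∎

For a module $M$, put $\kappa(M)=\dim\mathrm{End}_O(\Lambda_0)/\mathrm{End}_B(M)$ (cf. [JKS2]). Then $\kappa(M)\le kd^2$, because $t^k\mathrm{End}_O(\Lambda_0)$ preserves every $\Lambda_i$.

**Proposition 3.2.** *If $M\in\mathrm{CM}(B)$ is indecomposable of class $\alpha$, then some $\mathrm{red}_\Lambda M$ is an indecomposable configuration of class $\alpha$.*

*Proof.* By (2.1), every $F=\mathrm{red}_\Lambda M$ is a configuration. Its class is $\alpha$, because $R_{i-1}/R_i$ is the associated graded space of $\Lambda_{i-1}/\Lambda_i$. Choose $\Lambda$ with $\kappa(\widehat F)$ maximal.

If $F$ is decomposable, Lemma 3.1 gives a reduction $F'$ that is a nonsplit extension of $F_2$ by $F_1(m)$, where $F=F_1\oplus F_2$. Put $F''=F_1(m)\oplus F_2$. Then $\widehat{F''}\cong\widehat F$, and $F'$ and $F''$ have the same weights. Computing $\kappa$ degree by degree gives
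$$\kappa(\widehat{F'})-\kappa(\widehat{F''})=\sum_j\big(\hom(F'',F''(j))-\hom(F',F'(j))\big).$$
This is positive by (2.2) and (2.3), contradicting maximality. ∎

## 4. Difference systems

Fix $\hbar\in\mathbb C$ and $\lambda\in\mathbb C^n$ with distinct entries. Put $f=\prod(t-\lambda_i)$ and $\lambda\cdot\alpha=\sum\lambda_ia_i$. Let $\sigma$ be the automorphism $t\mapsto t+\hbar$ of $\mathbb C(t)$, and let $O_\infty\subset\mathbb C(t)$ be the local ring at $\infty$. From now on, $O(t^{-2})$ refers to expansions at $\infty$. Note that $\sigma(g)-g=O(t^{-2})$ for $g\in O_\infty$.

A vector bundle on $\mathbb P^1$ is a $\mathbb C(t)$-space $W$ with a $\mathbb C[t]$-lattice $L$ and an $O_\infty$-lattice $L_\infty$. Its space of sections is $L\cap L_\infty$.

A *system* $Y=(W,L,L_\infty,A)$ is a vector bundle with a $\sigma$-semilinear bijection $A:W\to W$ such that
$$fL\subset AL\subset L,\qquad(t^{-k}A-1)L_\infty\subset t^{-2}L_\infty.\tag{4.1}$$
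The second condition says that $A=t^k(1+O(t^{-2}))\sigma$ in a basis of $L_\infty$. Morphisms are bundle maps commuting with $A$. If $W'\subset W$ is an $A$-stable subspace, then $W'$ and $W/W'$ are systems, with the induced lattices. A nonzero system is *simple* if it has no proper nonzero $A$-stable subspace.

Since the $\lambda_i$ are distinct, there is a unique chain of lattices $L=L_0\supset\dots\supset L_n=AL$ with
$$(t-\lambda_i)L_{i-1}\subset L_i\subset L_{i-1}.\tag{4.2}$$
On $V=L_\infty/t^{-1}L_\infty$ define
$$F^i_p=\text{image of }t^{-p}L_i\cap L_\infty.\tag{4.3}$$
These filtrations form a configuration, denoted $\operatorname{gr}Y$. The inclusions follow from (4.2). The equality $F^n_p=F^0_{p-k}$ holds because $A$ raises degrees by $k$ and preserves leading coefficients.

By the Birkhoff–Grothendieck theorem, $L_\infty$ has a basis $v_s$ such that $L$ has a basis $t^{h_s}v_s$. The $h_s$ are the weights of $F^0$, and the same applies to each $L_i$. So $\operatorname{gr}Y$ has class $a_i=\dim L_{i-1}/L_i$ and level $c=-\deg(L,L_\infty)$. We call these the class and level of $Y$. They are additive with respect to subsystems and quotients.

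The determinant of the matrix of $A$ in the basis $v_s$ is a constant times $\prod(t-\lambda_i)^{a_i}(1+\hbar/t)^{-c}$. It also equals $t^{kd}(1+O(t^{-2}))$. Hence every system satisfies
$$\lambda\cdot\alpha+\hbar c=0.\tag{4.4}$$

### Lifting configurations

Let $F$ be a configuration. Let $\mathfrak n_i\subset\mathrm{End}\,V$ consist of the maps sending $F^i_p$ into $F^i_{p-1}$ for all $p$. Thus $\mathfrak n_0=\mathfrak n_n$. Under the trace form, $\mathfrak n_i$ is the orthogonal complement of the stabiliser of $F^i$. Therefore
$$\textstyle\sum_i\mathfrak n_i=(\mathrm{End}\,F)^\perp.\tag{4.5}$$

For each $i\ge 1$ choose a basis of $V$ compatible with both $F^{i-1}$ and $F^i$. With $i$ understood, write it as $(v_s)$. Let $h_s$ be the weight of $v_s$ for $F^{i-1}$. Its weight for $F^i$ is $h_s$ or $h_s+1$, and we call $s$ *fixed* or *moving* accordingly. There are $a_i$ moving indices.

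Let $\pi_i$ be the projection onto the moving vectors along the fixed ones, and put $T_i=1-\lambda_i\pi_i/t$. The vectors $l_s=t^{h_s}v_s$ form a basis of $R_{i-1}$, and
$$T_iR_i=\big\langle(t-\lambda_i)l_r\ (r\text{ moving}),\ \ l_s\ (s\text{ fixed})\big\rangle.\tag{4.6}$$

Let $H$ be a grading operator for $F^0$, that is, the diagonal matrix of weights in a compatible basis. Each $\pi_i$ is the difference of grading operators for $F^i$ and $F^{i-1}$. So a nilpotent $\varphi\in\mathrm{End}\,F$ has $\operatorname{tr}(\varphi\pi_i)=\operatorname{tr}(\varphi H)=0$. An idempotent $\varepsilon\in\mathrm{End}\,F$ with image $F'$ has
$$\operatorname{tr}(\varepsilon\pi_i)=a_i(F'),\qquad\operatorname{tr}(\varepsilon H)=c(F').\tag{4.7}$$

**Proposition 4.1.** *An indecomposable configuration satisfying (4.4) is $\operatorname{gr}Y$ for some system $Y$.*

*Proof.* Take $W=V(t)$, $L=R_0$ and $L_\infty=V\otimes O_\infty$. For any $\nu_i\in\mathfrak n_i$, put
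$$P_i=T_1(1+\nu_1/t)\cdots T_i(1+\nu_i/t),\qquad L_i=P_iR_i.\tag{4.8}$$
The operator $1+\nu_i/t$ is an automorphism of $R_i$. So (4.6) shows that the $L_i$ satisfy (4.2). Since $P_i=1+O(t^{-1})$, their filtrations (4.3) are the $F^i$.

We have $\sigma R_0=(1+\hbar/t)^HR_0$ and $R_n=t^kR_0$. Hence the operator
$$A=t^kP_n(1+\hbar/t)^{-H}\sigma$$
maps $L$ onto $L_n$. It satisfies (4.1) provided that
$$\sum\nu_i=\sum\lambda_i\pi_i+\hbar H.$$
Every endomorphism of $F$ is a scalar plus a nilpotent. So by (4.4) and (4.7), the right side is orthogonal to $\mathrm{End}\,F$. By (4.5), suitable $\nu_i$ exist. ∎

For a converse we need a normal form. In the basis chosen for $i$, let $E_{rs}$ be the matrix unit sending $v_s$ to $v_r$. Let $\mathcal G_i$ be the affine space of operators
$$1+\sum z_{rs}t^{h_r-h_s}E_{rs}\qquad(z_{rs}\in\mathbb C;\ r\text{ moving},\ s\text{ fixed},\ h_r<h_s).$$
These are automorphisms of $R_{i-1}$. They are polynomials in $t^{-1}$ with constant term $1$ and with $t^{-1}$-coefficient in $\mathfrak n_{i-1}$.

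**Lemma 4.2.** *Let $F$ be a configuration of class $\alpha$.*

(a) *We have $\sum_i\dim\mathcal G_i=d^2-q(\alpha)/2$.*

(b) *Let $R_0=L_0\supset\dots\supset L_n$ be lattices in $V(t)$ that satisfy (4.2) and induce $F$ by (4.3). Then $L_i=G_1T_1\cdots G_iT_iR_i$ for some $G_j\in\mathcal G_j$.*

*Proof.* (a) In passing from $F^{i-1}$ to $F^i$, the number $\sum_{r<s}|h_r-h_s|$ changes by $a_i(d-a_i)-2\dim\mathcal G_i$. It has the same value for $F^0$ and $F^n$. Now use (1.2).

(b) Induct on $i$. After applying $(G_1T_1\cdots G_{i-1}T_{i-1})^{-1}$, we may assume that $L_{i-1}=R_{i-1}$.

For each fixed index $s$, the lattice $L_i$ contains an element with leading term $l_s$. This element has the form $l_s+\sum_{h_r<h_s}z_{rs}(t)l_r$. By (4.2) we may take the $z_{rs}$ to be constants. By induction on $h_s$ we may eliminate the terms with $r$ fixed.

This defines $G_i\in\mathcal G_i$ with $G_iT_iR_i\subset L_i$. Both lattices have colength $a_i$ in $R_{i-1}$, so they are equal. ∎

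**Corollary 4.3.** *If $\hbar=0$, the class $\alpha'$ of any direct summand of $\operatorname{gr}Y$ satisfies $\lambda\cdot\alpha'=0$.*

*Proof.* Use Birkhoff–Grothendieck to identify $(W,L,L_\infty)$ with $(V(t),R_0,V\otimes O_\infty)$. Lemma 4.2 gives $AR_0=t^kPR_0$, where $P=G_1T_1\cdots G_nT_n$. So $t^{-k}A=PG$, where $G$ is an automorphism of $R_0$ and $G=1+O(t^{-1})$.

The homogeneous parts of $G$ preserve $R_0$, so its $t^{-1}$-coefficient lies in $\mathfrak n_0$. The $t^{-1}$-coefficient of $PG$ vanishes. Hence $\sum\lambda_i\pi_i\in\sum\mathfrak n_i$. Now apply (4.5) and (4.7). ∎

## 5. The bound $q\le2$

**Lemma 5.1.** *Systems $Y,Y'$ of classes $\alpha,\alpha'$ satisfy*
$$\hom(Y,Y')+\hom(Y',Y)\ge(\alpha,\alpha').$$

*Proof.* In $\mathrm{Hom}(W,W')$ consider the lattices
$$X=\mathrm{Hom}(L,L'),\qquad X_1=\mathrm{Hom}(AL,A'L'),\qquad X_\infty=\mathrm{Hom}(L_\infty,L'_\infty).$$
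Define bundles $\mathcal E=(X,X_\infty)$ and $\mathcal F=(X+X_1,\,t^{-2}X_\infty)$.

By (4.1), the $\mathbb C$-linear map $\varphi\mapsto A'\varphi A^{-1}-\varphi$ sends $H^0(\mathcal E)$ to $H^0(\mathcal F)$. Its kernel is $\mathrm{Hom}(Y,Y')$. Thus
$$\hom(Y,Y')\ge h^0(\mathcal E)-h^0(\mathcal F).$$

The dual lattices in $\mathrm{Hom}(W',W)$ are $X^\vee=\mathrm{Hom}(L',L)$, $X_1^\vee=\mathrm{Hom}(A'L',AL)$ and $X_\infty^\vee=\mathrm{Hom}(L'_\infty,L_\infty)$. The formula $\psi\mapsto A^{-1}\psi A'-\psi$ defines a map
$$X^\vee\cap X_1^\vee\cap X^\vee_\infty\longrightarrow X^\vee\cap t^{-2}X_\infty^\vee$$
with kernel $\mathrm{Hom}(Y',Y)$. By Serre duality its source and target have dimensions $h^1(\mathcal F)$ and $h^1(\mathcal E)$. Adding the two estimates gives
$$\hom(Y,Y')+\hom(Y',Y)\ge\chi(\mathcal E)-\chi(\mathcal F)=2dd'-\dim(X+X_1)/X.$$

Locally at $\lambda_i$, the lattice $AL$ is obtained from $L$ by multiplying $a_i$ basis vectors by $t-\lambda_i$. The same holds for $Y'$ with $a_i'$. Therefore
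$$\dim(X+X_1)/X=\sum a_i(d'-a_i')=kdd'-\sum a_ia_i',$$
and the lemma follows. ∎

Call a complex vector *generic for* an integer vector $v$ if the integer vectors having zero dot product with it are exactly those in $\mathbb Qv$. Such vectors exist because $\mathbb C$ is infinite-dimensional over $\mathbb Q$. If $d(\alpha)>0$ and $\lambda$ is generic for $\alpha$, or $(\lambda,\hbar)$ is generic for $(\alpha,c)$, then the $\lambda_i$ are distinct.

**Proposition 5.2.** *Let $F$ be an indecomposable configuration of class $\alpha$ and level $c$, with $q(\alpha)>0$. Then $q(\alpha)=2$, and $(\alpha,c)$ determines $F$ up to isomorphism.*

*Proof.* Choose $(\lambda,\hbar)$ generic for $(\alpha,c)$. By (4.4), the class and level of every nonzero system form a positive multiple of $(\alpha,c)$. So all the underlying bundles have the same slope. In particular, a morphism of systems that is bijective on $W$ is an isomorphism.

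Let $S$ be a simple system, of class $\gamma$. Then $\mathrm{End}\,S$ is a finite-dimensional division algebra, so it is $\mathbb C$. Lemma 5.1 gives $q(\gamma)\le2$. Since $q(\gamma)$ is positive and even, it equals $2$. Hence all simple systems have the same class $\gamma$. By Lemma 5.1 there is a nonzero morphism between any two of them, in one direction or the other. So they are all isomorphic to $S$.

By Proposition 4.1, $F=\operatorname{gr}Y$ for some $Y$. If $Y$ has length $m$, then $\alpha=m\gamma$, and
$$\hom(S,Y)+\hom(Y,S)\ge2m.$$

Suppose $\hom(S,Y)\ge m$. Take $m$ linearly independent morphisms and combine them into a map $S^m\to Y$. A nonzero kernel would contain a copy of $S$, giving a linear dependence. So the map is injective, and hence an isomorphism by comparing ranks.

Otherwise $\hom(Y,S)\ge m$, and we obtain a map $Y\to S^m$ in the same way. If it were not surjective on $W$, its cokernel would have $S$ as a quotient, again giving a linear dependence. So it is an isomorphism.

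In both cases $F\cong(\operatorname{gr}S)^m$. Therefore $m=1$ and $F\cong\operatorname{gr}S$. ∎

## 6. Spectral curves and reflections

From now on $\hbar=0$. A *$\lambda$-curve* is a smooth connected projective curve $X$ with rational functions $t$ (nonconstant) and $w\neq0$, such that:

* $w$ and $f(t)/w$ are regular away from the poles of $t$;
* $t^2(t^{-k}w-1)$ is regular at the poles of $t$.

Let $D_i$ be the part of the zero divisor of $w$ lying over $t=\lambda_i$. The *class* of the curve is $(\deg D_1,\dots,\deg D_n)$. Its degree is $d=\deg t$.

A $\lambda$-curve and a line bundle $\mathcal N$ on it give a system $(t_*\mathcal N,w)$ of the same class. Its lattices $L_i$ correspond to the bundles $t_*\mathcal N(-D_1-\dots-D_i)$.

Conversely, a simple system gives a $\lambda$-curve of the same class. Indeed, $W$ is a faithful simple module over the commutative algebra $\mathbb C(t)[A]$. So this algebra is a field of degree $d$ over $\mathbb C(t)$. Let $X$ be its curve, and put $w=A$. By (4.1), $w$ and $f/w$ are integral over $\mathbb C[t]$, and $t^2(t^{-k}w-1)$ is integral over $O_\infty$. The classes agree because the norm of $w$ is $\det A$.

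Let the Weyl group act on the vectors $\lambda$ dually to its action on $Q$. Permuting the entries of $\lambda$ permutes the entries of the class. For the remaining generator $s_\beta$, put $b=\lambda\cdot\beta$. By (1.1), the vector $\lambda'=s_\beta\lambda$ has entries
$$\lambda_i'=\lambda_i-2b/k\ \ (i\le k),\qquad\lambda'_j=\lambda_j+b-2b/k\ \ (j>k).$$

**Lemma 6.1.** *Suppose that $b\ne0$ and that $\lambda'$ has distinct entries. If $X$ is a $\lambda$-curve of class $\gamma$, then $X$ is also a $\lambda'$-curve of class $s_\beta\gamma$, for suitable new functions.*

*Proof.* Write $\gamma=(a_i)$, and put $u=w/\prod_{i\le k}(t-\lambda_i)$. The conditions on $w$ are equivalent to the following three conditions.

1. Every pole of $u$ is a zero, of at least the same order, of some $t-\lambda_i$ with $i\le k$.
2. Every zero of $u$ is a zero, of at least the same order, of some $t-\lambda_j$ with $j>k$.
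3. At the poles of $t$ we have $u=1+b/t+O(t^{-2})$.

With multiplicities, $u$ has $d-a_i$ poles over $\lambda_i$ and $a_j$ zeros over $\lambda_j$. It is nonconstant because $b\neq 0$, and its degree is $r=\sum_{j>k}a_j$. Define
$$t'=t-\frac{b}{u-1}-\frac{2b}{k}.$$
For $i\le k<j$ we have
$$t'-\lambda_i'=(t-\lambda_i)-\frac b{u-1},\qquad t'-\lambda'_j=(t-\lambda_j)-\frac{bu}{u-1}.$$
So conditions 1 and 2 hold for $(t',\lambda')$, with the same numbers of poles and zeros for each index. The function $t'$ is nonconstant, since it takes different values at a pole and at a zero of $u$.

By condition 3, $t'$ is regular at the poles of $t$. These points account for exactly $d$ zeros of $u-1$. The poles of $t'$ are the other $r-d$ zeros of $u-1$. At those points $t$ is regular, so $u=1-b/t'+O(t'^{-2})$. Since $\lambda'\cdot\beta=-b$, condition 3 holds for $(t',\lambda')$.

The new class has $d'=r-d=d-(\gamma,\beta)$. It also has $d'-a_i'=d-a_i$ for $i\le k$, and $a_j'=a_j$ for $j>k$. This is $s_\beta\gamma$. ∎

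**Proposition 6.2.** *The class $\alpha$ of an indecomposable module is a root.*

*Proof.* By Proposition 3.2, $\alpha$ is the class of an indecomposable configuration. If $\alpha$ is proportional to a real root, then $q(\alpha)>0$. Proposition 5.2 then gives $q(\alpha)=2$, so $\alpha$ is a real root.

Suppose that $\alpha$ is not proportional to a real root. Choose $\lambda$ generic for $\alpha$. By Proposition 4.1 there is a nonzero system, hence a simple system, hence a $\lambda$-curve. By (4.4) its class $\gamma$ is a positive multiple of $\alpha$.

No real root has zero dot product with $\lambda$. So the hypotheses of Lemma 6.1 hold for every Weyl translate of $\lambda$. Consequently every translate of $\gamma$ is the class of a curve. In particular, it has degree $d>0$ and entries between $0$ and $d$.

Replace $\gamma$ by a translate of least degree, with its entries in decreasing order. Then $(\gamma,\alpha_i)\le0$ for all $i$, and $(\gamma,\beta)\le0$ by minimality. By (1.1), its coefficients satisfy
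$$0\le m_1\le\dots\le m_k\ge\dots\ge m_{n-1}\ge0,\qquad m_k\ge2d>0.$$
So its support is connected. By (K1), $\gamma$ and $\alpha$ are imaginary roots. ∎

## 7. Real roots

Let $\alpha$ be a real root of degree $d\ge1$, and let $\lambda$ be generic for $\alpha$.

**Lemma 7.1.** *There is a $\lambda$-curve of class $\alpha$ with $X\cong\mathbb P^1$.*

*Proof.* If $d=1$, then $\sum a_i=k=\sum a_i^2$, so all $a_i$ lie in $\{0,1\}$. Take the $t$-line with $w=\prod(t-\lambda_i)^{a_i}$.

Let $d\ge2$. We may assume that the $a_i$ are decreasing. Since $q(\alpha)>0$, the positive root $\alpha$ has positive product with some simple root, which must be $\beta$. So $\alpha'=s_\beta\alpha$ is a positive root of degree $d'<d$.

If $d'=0$, then $\alpha'=e_j-e_i$ and $d=-(\alpha',\beta)\le1$, which is false. So $d'\geq 1$. By induction there is a rational $s_\beta\lambda$-curve of class $\alpha'$. The hypotheses of Lemma 6.1 hold by genericity, and that lemma finishes the proof. ∎

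**Proof of part 2 of the Theorem.** On this curve, define for $c\in\mathbb Z$
$$F_c=\operatorname{gr}\big(t_*\mathcal O_X(d-1-c),\,w\big).$$
Since $q(\alpha)=2$, the vector $\alpha$ is primitive in $Q$. So $F_c$ is indecomposable by Corollary 4.3.

Put $c_i=c+a_1+\dots+a_i$. Then
$$\dim(L_i\cap t^pL_\infty)=h^0\big(\mathcal O_X(d-1-c_i+pd)\big)=\max\big(0,(p+1)d-c_i\big).$$
The difference between the values at $p$ and $p-1$ is $\dim F^i_p$. Hence the weights of $F_c$ are
$$h^i_s=\Big\lfloor\frac{c_i+s-1}{d}\Big\rfloor\qquad(1\le s\le d).\tag{7.1}$$
So $F_c$ has level $c$ and profile $J_c|J_{c+1}|\cdots|J_{c+d-1}$.

By Proposition 5.2, the $F_c$ are all the indecomposable configurations of class $\alpha$, and $F_{c-d}\cong F_c(1)$. By Lemma 2.1, the modules $M_c=\widehat{F_c}$ are indecomposable, and $M_c\cong M_{c'}$ exactly when $c\equiv c'\pmod d$.

Put $p_i=\lfloor c_i/d\rfloor$ and $V_i=F^i_{p_i}$. By (7.1), $F^i_{p_i-1}=0$ and $F^i_{p_i+1}=V$. So $M_c$ is given by
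$$\Lambda_i=t^{p_i}\big(V_i+tV[[t]]\big).\tag{7.2}$$

Now let $M$ be any indecomposable module of class $\alpha$. By Proposition 3.2, $\mathrm{red}_\Lambda M\cong F_c$ for some $\Lambda$ and $c$. The vanishing of $F^i_p$ for $p<p_i$ gives $\Lambda_i\subset t^{p_i}\Lambda$. The equality $F^i_{p_i+1}=V$ gives $t^{p_i+1}\Lambda\subset\Lambda_i$, by Nakayama's lemma.

Thus $t^{-p_i}\Lambda_i$ is the preimage of $V_i$ in $\Lambda$. Identifying $\Lambda$ with $V[[t]]$ gives (7.2), so $M\cong M_c$. ∎

## 8. Imaginary roots

Call a configuration *normalised* if all weights of $F^0$ are $0$. By Lemma 2.1, nonisomorphic normalised indecomposable configurations give nonisomorphic indecomposable modules. By (K1), every imaginary root is a multiple of a primitive one. So the next two propositions prove part 3 of the Theorem. Together with Proposition 6.2 and part 2, they also prove part 1.

**Proposition 8.1.** *A positive imaginary root $\alpha$ that is primitive in $Q$ is the class of infinitely many normalised indecomposable configurations.*

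*Proof.* Choose $\lambda$ generic for $\alpha$, and let $V=\mathbb C^d$. Let $Z$ be the variety of matrix polynomials
$$A=t^k+A_1t^{k-1}+\dots+A_k$$
such that $A_1=0$, the matrix $fA^{-1}$ is polynomial, and $\det A=\prod(t-\lambda_i)^{a_i}$. These are systems on the trivial bundle. Each $\operatorname{gr}A$ is normalised, and it is indecomposable by Corollary 4.3.

*Step 1: $Z$ is nonempty.* Orient $J_{k,n}$ towards vertex $k$. By (K2) there is an indecomposable representation of dimension $\alpha$. Its space $E$ at vertex $k$ is nonzero, since $\alpha$ is imaginary. Its maps are injective, since otherwise a summand supported on one arm would split off.

So by (1.1), $E$ carries a flag with factors of dimensions $d-a_i$ ($i\le k$), a flag with factors of dimensions $a_j$ ($j>k$), and a subspace $\iota:V\hookrightarrow E$. Choose $\Theta_1$ and $\Theta_2$ preserving the respective flags and acting on these factors by $\lambda_i$ and $\lambda_j$. Choose a retraction $\rho:E\to V$, and put $b=\lambda\cdot\beta$.

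The operator $\Theta_1-\Theta_2-b\iota\rho$ has trace $-\lambda\cdot\alpha=0$. It is also orthogonal to all nilpotent endomorphisms of the representation. As in (4.5), it is therefore a sum of elements of the nilradicals of the stabilisers of the two flags and of $V$. Note that $b\ne0$. After changing our three choices, we may thus assume that $\Theta_1-\Theta_2=b\iota\rho$.

Put $u=1+b\rho(t-\Theta_1)^{-1}\iota$. Then
$$u^{-1}=1-b\rho(t-\Theta_2)^{-1}\iota,\qquad\det u=\frac{\det(t-\Theta_2)}{\det(t-\Theta_1)},\qquad u=1+\frac bt+O(t^{-2}).$$
Moreover $\prod_{i\le k}(\Theta_1-\lambda_i)=0$ and $\prod_{j>k}(\Theta_2-\lambda_j)=0$. Hence $A=u\prod_{i\le k}(t-\lambda_i)$ lies in $Z$.

*Step 2: $\dim Z\ge d^2+1-q(\alpha)$.* Consider the lattices $L'$ between $fV[t]$ and $V[t]$ that have colength $a_i$ at each $\lambda_i$. They form a product of Grassmannians, of dimension $2d^2-q(\alpha)$ by (1.2).

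Those complementary to the polynomials of degree less than $k$ form an open subset. They are exactly the lattices $L'=AV[t]$ with $A$ monic of degree $k$. Here $A$ is unique and depends regularly on $L'$. On this open subset $\operatorname{tr}A_1=-\lambda\cdot\alpha=0$. So the nonempty set $Z$ is cut out by $d^2-1$ equations, which gives the bound.

*Step 3: each isomorphism class arises from a subset of $Z$ of dimension at most $d^2-q(\alpha)/2$.* Fix a normalised configuration $F$ on $V$. Put $e=\hom(F,F)$ and $Z_F=\{A\in Z:\operatorname{gr}A=F\}$.

For any chain as in Lemma 4.2(b), we have $L_n=t^kPV[t]$, where $P=G_1T_1\cdots G_nT_n$. The matrix $t^kP$ is polynomial because $L_n\subset V[t]$, and it is monic of degree $k$. So it is the unique monic generator of $L_n$.

The $t^{-1}$-coefficient of $P$ defines an affine-linear map $\ell:\prod\mathcal G_i\to\mathrm{End}\,V$. Apply the preceding paragraph to the chains (4.8), with arbitrary $\nu_i$. By uniqueness of the monic generator, the image of $\ell$ contains a translate of $\sum\mathfrak n_i$. By (4.5), this has dimension $d^2-e$.

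Every point of $Z_F$ comes from $\ell^{-1}(0)$. So Lemma 4.2(a) gives $\dim Z_F\le e-q(\alpha)/2$. The set $Z_F$ is stable under conjugation by $\mathrm{Aut}\,F$, which has dimension $e$. Hence
$$\dim \mathrm{GL}(V)\cdot Z_F\le d^2-q(\alpha)/2.$$

Since $q(\alpha)\le0$, this is less than $\dim Z$. So infinitely many isomorphism classes occur. ∎

**Proposition 8.2.** *If $\alpha$ is the class of infinitely many normalised indecomposable configurations, then so is $m\alpha$, for every $m\ge1$.*

*Proof.* The normalised configurations on $V$ form a projective variety, since their weights lie between $0$ and $k$. The indecomposable ones of class $\alpha$ form a constructible subset with infinitely many $\mathrm{GL}(V)$-orbits. It contains an irreducible, invariant, locally closed subset that is not a single orbit and whose orbits all have the same dimension. These orbits are closed in that subset.

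Take a curve through two of the orbits and normalise it. We obtain a smooth irreducible curve $\Gamma$ and a family $(F_x)_{x\in\Gamma}$ of indecomposable configurations in which each isomorphism class occurs finitely often.

Let $g$ be the minimum of $\hom(F_y,F_x)$. It is attained on a dense open set $\Omega\subset\Gamma\times\Gamma$. This set misses the diagonal. Indeed, the Hom spaces form a vector bundle over $\Omega$, so an identity map would deform to isomorphisms for all nearby pairs.

All but finitely many $x\in\Gamma$ have the following two properties.

* We have $(y,x)\in\Omega$ for all but finitely many $y$.
* Near $(x,x)$, the closure of the one-dimensional constructible set $\{(y,y'):F_y\cong F_{y'}\}$ coincides with the diagonal.

Fix such an $x$, and a local parameter $z$ at $x$. The family gives a configuration $F_z$ over $\mathbb C((z))$. Put $\tau=z^m$, and let $U$ be $F_z$ regarded as a space with subspaces over $\mathbb C((\tau))$. Then
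$$U\otimes_{\mathbb C((\tau))}\mathbb C((z))\cong\bigoplus_{\zeta^m=1}F_{\zeta z}.$$
Decomposability and isomorphism are constructible conditions, compatible with extension of the ground field. So the summands are indecomposable, and they are pairwise nonisomorphic by the choice of $x$. The Galois group permutes them transitively. By the Krull–Schmidt theorem, $U$ is indecomposable.

Apply Lemma 3.1 to $U$, with $\tau$ in place of $t$. The submodules are now subspaces, so shifts play no role. Every reduction is a normalised configuration of class $m\alpha$.

Start with the lattice $V[[z]]$. Its reduction is an iterated extension of $m$ copies of $F_x$. By (2.3), each improvement lowers the dimension of the endomorphism algebra. So after finitely many improvements we reach an indecomposable reduction $N_x$. By (2.2),
$$\hom(F_y,N_x)\le m\hom(F_y,F_x)=mg$$
for all but finitely many $y$.

On the other hand, extend the final lattice to $\mathbb C[[z]]$. It gives a family with special fibre $N_x$ and generic fibre $\bigoplus_\zeta F_{\zeta z}$. By semicontinuity,
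$$\hom(F_x,N_x)\ge\sum_\zeta\hom(F_z,F_{\zeta z})>mg,$$
since every term is at least $g$ and the term with $\zeta=1$ exceeds $g$.

Thus $x$ belongs to the finite set $\{y:\hom(F_y,N_x)>mg\}$, which depends only on the isomorphism class of $N_x$. So the $N_x$ fall into infinitely many isomorphism classes. ∎

## 9. Rigidity

**Lemma 9.1.** *A module $M\in\mathrm{CM}(B)$ of class $\alpha$ satisfies*
$$\dim\mathrm{Ext}^1_B(M,M)=2d^2-q(\alpha)-2\kappa(M).$$

*Proof.* Put $E_i=\mathrm{End}_O(\Lambda_i)\subset\mathrm{End}_KW$. A self-extension of $M$, with a chosen splitting over $K$, is given by lattices
$$\{(v+\xi_iv',\,v'):v,v'\in\Lambda_i\},\qquad\xi_i\in\mathrm{End}_K(W)/E_i.$$
The conditions (2.1) say that $\xi_n=\xi_0$ and
$$\xi_i-\xi_{i-1}\in\mathrm{Hom}(\Lambda_i,\Lambda_{i-1})\cap\mathrm{Hom}(t\Lambda_{i-1},\Lambda_i).$$
Write $\Lambda_{i-1}=N'\oplus N''$ and $\Lambda_i=tN'\oplus N''$. Comparing blocks shows that this intersection is $E_{i-1}+E_i$, and that it contains $E_i$ with colength $a_i(d-a_i)$.

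Changing the splitting adds the same element to every $\xi_i$, so we may take $\xi_0=0$. Without the condition $\xi_n=0$, the tuples form a space of dimension $2d^2-q(\alpha)$, by (1.2). On this space $\xi_n$ ranges over $(\sum E_i)/E_0$.

Each $E_i$ is self-dual for the trace form, and $\bigcap E_i=\mathrm{End}_BM$. So $(\sum E_i)/E_0$ has dimension $\kappa(M)$. The remaining changes of splitting give a subspace isomorphic to $E_0/\mathrm{End}_BM$, also of dimension $\kappa(M)$. Subtracting both gives the formula. ∎

**Proof of part 4 of the Theorem.** For $d=1$ we have $\kappa=0$ and $e=1$, as required. Let $d\ge2$. Then $\bigcap V_i=0$ in (7.2), since a line in this intersection would split off from $F_c$.

It follows that $\mathrm{Hom}(F_c,F_c(j))=0$ for $j<0$. For $j>0$ this space is all of $\mathrm{End}\,V$. So $\mathrm{End}_BM_c$ has colength $d^2-e$ in $\mathrm{End}_O(V[[t]])$. It has the same colength in $E_0$, because both lattices are self-dual. Lemma 9.1 now gives
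$$\dim\mathrm{Ext}^1_B(M_c,M_c)=2d^2-2-2(d^2-e)=2(e-1).$$
For $d=2$, an indecomposable family of subspaces contains three distinct lines. So $e=1$ and $M_c$ is rigid.

For $d=3$, take $(k,n)=(4,8)$ and $V=\langle v_1,v_2,v_3\rangle$. Put
$$U_0=\langle v_1\rangle,\quad U_1=\langle v_2\rangle,\quad U_2=\langle v_1+v_2,\,v_3\rangle,\quad U_3=\langle v_1+v_2,\,v_1+v_3\rangle.$$
Define $\Lambda_{2j}=t^jV[[t]]$ and $\Lambda_{2j+1}=t^j(U_j+tV[[t]])$. The class of this module is $(2,1,2,1,1,2,1,2)$, which has $q=2$.

A matrix preserving the $U_j$ preserves three distinct lines in $\langle v_1,v_2\rangle$, and three in $V/\langle v_1+v_2\rangle$. So it acts on both spaces by the same scalar. These matrices therefore form the local algebra $\mathbb C[\epsilon]/(\epsilon^2)$, where $\epsilon$ kills $v_1,v_2$ and sends $v_3$ to $v_1+v_2$.

The module is indecomposable by Lemma 2.1, and its class is a real root by part 1. It has $e=2$, so it is not rigid. ∎

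This example shows that "exactly $d$ indecomposables" cannot be replaced by "exactly $d$ rigid indecomposables", even in the tame case $(4,8)$.

## References

[AB] D. Arinkin, A. Borodin, *Moduli spaces of d-connections and difference Painlevé equations*, Duke Math. J. 134 (2006).

[BBG] K. Baur, D. Bogdanic, A. Garcia Elsener, *Cluster categories from Grassmannians and root combinatorics*, Nagoya Math. J. 240 (2020), 322–354; arXiv:1807.05181.

[BBGL] K. Baur, D. Bogdanic, A. Garcia Elsener, J.-R. Li, *Rigid indecomposable modules in Grassmannian cluster categories*, arXiv:2011.09227.

[BBL] K. Baur, D. Bogdanic, J.-R. Li, *Construction of rank 2 indecomposable modules in Grassmannian cluster categories*, arXiv:2011.14176.

[BFL] K. Baur, C. Fu, J.-R. Li, *A correspondence between additive and monoidal categorifications with application to Grassmannian cluster categories*, arXiv:2410.04401.

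[BLS] K. Baur, J.-R. Li, A. Smolensky, *Real roots in the root system $T_{2,p,q}$*, J. Lie Theory 33 (2023), 1113–1138.

[BNR] A. Beauville, M. S. Narasimhan, S. Ramanan, *Spectral curves and the generalised theta divisor*, J. Reine Angew. Math. 398 (1989).

[CB] W. Crawley-Boevey, *Geometry of the moment map for representations of quivers*, Compositio Math. 126 (2001).

[JKS] B. T. Jensen, A. King, X. Su, *A categorification of Grassmannian cluster algebras*, Proc. Lond. Math. Soc. 113 (2016), 185–212.

[JKS2] B. T. Jensen, A. King, X. Su, *Categorification and the quantum Grassmannian*, arXiv:1904.07849.

[K1] V. Kac, *Infinite root systems, representations of graphs and invariant theory*, Invent. Math. 56 (1980); part II, J. Algebra 78 (1982).

[K2] V. Kac, *Infinite-dimensional Lie algebras*, 3rd ed., Cambridge University Press, 1990.

[Kz] N. Katz, *Rigid local systems*, Princeton University Press, 1996.

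[La] S. Langton, *Valuative criteria for families of vector bundles on algebraic varieties*, Ann. of Math. 101 (1975).

[LY] I. Le, E. Yıldırım, *Cluster categorification of rank 2 webs*, arXiv:2402.14501.

[Ra] E. Rains, *The (noncommutative) geometry of difference equations*, arXiv:2504.16187.

[Ri] K. Ribet, *A modular construction of unramified $p$-extensions of $\mathbb Q(\mu_p)$*, Invent. Math. 34 (1976).
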